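\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\def\End{\mathrm{End}}
\def\Lie{\mathrm{Lie}\,}
\def\covol{\mathrm{covol}\,}
\def\Qbar{\overline{\mathbb Q}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\title{Algebraic Geodesics and the Non-Existence of Cayley-Type
Conditions for Billiards on an Ellipsoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
It is proved that every triaxial ellipsoid carries only finitely many
one-parameter families of algebraic geodesics. For the billiard on an
ellipsoid in $\mathbb R^d$ bounded by $k$ confocal quadrics, it is shown
that a trajectory with regular caustics and algebraic parameters can be
periodic only if it consists of arcs of algebraic geodesics. For $d=3$ it
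follows that, when the ellipsoid and the walls are given by algebraic
numbers, all but finitely many caustics of periodic trajectories are
transcendental. Moreover, no Cayley-type condition for periodicity exists,
for any winding numbers.
\end{abstract}

\section{Introduction}

We consider a particle which moves along geodesics of the ellipsoid
$$
\mathcal E:\ \frac{x_1^2}{a_1}+\dots+\frac{x_d^2}{a_d}=1,
\qquad a_1>\dots>a_d>0,\quad d\ge3,
$$
and is reflected elastically at the intersections of $\mathcal E$ with
members $Q_{\beta_1},\dots,Q_{\beta_k}$ of the confocal family
$$
Q_\lambda:\ \frac{x_1^2}{a_1-\lambda}+\dots+\frac{x_d^2}{a_d-\lambda}=1 .
$$
These $k$ quadrics are the {\it walls}. Reflections may occur in any order
and from either side, so billiards in all domains bounded by confocal
quadrics and all billiard ordered games are included. The case $k=0$ is
Jacobi's geodesic problem.

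The tangent lines of a trajectory touch $d-2$ fixed quadrics
$Q_{\alpha_1},\dots,Q_{\alpha_{d-2}}$, its {\it caustics}. We call the
caustics {\it regular} if the numbers $0,a_i,\alpha_j$ are all distinct.
The numbers $a_i$, $\alpha_j$, $\beta_l$ are the {\it parameters} of the
trajectory.

For the billiard {\it within} an ellipse, Cayley [1] expressed periodicity
with a given period as a polynomial equation in the parameters. Dragovi\'c
and Radnovi\'c extended this to an ellipsoid in $\mathbb R^d$ [2] and to
$k$ confocal quadrics [3]. Abenda and Fedorov asked for a description of
the periodic trajectories {\it on} a quadric (see [3]). The criterion given
in [3, 4] is a system of equations between hyperelliptic integrals. It
involves all holomorphic differentials of the curve but one, so Abel's
theorem does not turn it into polynomial equations.

Algebraic conditions were then found in a special situation, in which the
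curve is a tangential cover of an elliptic curve in the sense of Treibich
and Verdier [5]. This is due to Abenda and Fedorov [6], Fedorov [7] and
Abenda [8]. The geodesics are then closed algebraic curves, and the
parameters for which this happens are dense in the space of all parameters
[8]. These results leave open how many of the periodic trajectories on a
given ellipsoid can be described algebraically.

The aim of this paper is to settle this question for the triaxial
ellipsoid. Our main result is that {\it the algebraic geodesics of any
ellipsoid in $\mathbb R^3$ with distinct axes have only finitely many
caustics} (theorems 2 and 3). We also prove, for $d$ and $k$ arbitrary,
that {\it a periodic trajectory with regular caustics whose parameters are
algebraic numbers consists of arcs of algebraic geodesics} (theorem 1).
Hence, on a triaxial ellipsoid with algebraic axes and walls, the caustics
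of periodic trajectories are transcendental outside a finite set which does
not depend on the walls. Finally, {\it periodicity with given winding
numbers implies no polynomial relation over $\Qbar$ among the parameters}
(theorem 4). Thus the problem of Abenda and Fedorov has no solution of
Cayley's type.

Theorem 1 is an application of W\"ustholz's analytic subgroup theorem [9].
Theorem 2 says that a certain integral of genus two, depending on a
parameter, reduces to an elliptic integral only finitely often. It is
analogous to the results of Masser and Zannier on integration in elementary
terms [10]. The splitting of the Jacobian is only one condition on the
parameter, so the theorem is not an instance of the Zilber--Pink conjecture
for abelian surfaces. It belongs to the corresponding circle of problems
for abelian differentials, studied by Klingler and Lerer [11] and by Baldi
and Urbanik [12].

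The proof of theorem 2 follows the strategy of Pila and Zannier [13]. Its
new ingredients are the two arithmetic estimates in propositions 2 and 3.
The idea of bounding heights by means of a degenerate fibre is due to
Andr\'e [14]; see also Daw and Orr [15]. They use $G$-functions at a
completely multiplicative degeneration. Our family has no such
degeneration, and we use a direct local argument instead.

\section{Geodesics on an ellipsoid: $d$ arbitrary, $k=0$}

We recall Jacobi's solution [16, 17]. Put $g=d-1$. The elliptic coordinates
$\lambda_s\in[a_{s+1},a_s]$, $1\le s\le g$, on $\mathcal E$ satisfy
\begin{equation}
x_i^2=\frac{a_i\prod_s(a_i-\lambda_s)}{\prod_{j\ne i}(a_i-a_j)} .
\end{equation}
Regular caustics determine the curve of genus $g$
$$
\Gamma:\ y^2=\mathcal P(x):=
-x(a_1-x)\cdots(a_d-x)(\alpha_1-x)\cdots(\alpha_{d-2}-x),
$$
with holomorphic differentials $\omega_j=x^j\,dx/y$, $0\le j\le g-1$. Along
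a geodesic with these caustics and with arc length $\ell$, the points
$P_s=(\lambda_s,y_s)$ run around $g$ disjoint real ovals of $\Gamma$
according to
$$
\frac{d\lambda_s}{y_s}=
\frac{2\,d\ell}{\lambda_s\prod_{r\ne s}(\lambda_s-\lambda_r)} .
$$
By Lagrange interpolation,
\begin{equation}
\sum_{s=1}^g\omega_0(P_s)=
\frac{2(-1)^{g-1}\,d\ell}{\lambda_1\cdots\lambda_g},
\qquad
\sum_{s=1}^g\omega_j(P_s)=0\quad(1\le j\le g-1).
\end{equation}
Let $J$ be the Jacobian of $\Gamma$, and let $U\subset\Lie J$ be the line
on which $\omega_1,\dots,\omega_{g-1}$ vanish. By (2), the Abel image of
$P_1+\dots+P_g$ moves in the direction $U$, always in the same sense, with
speed bounded away from zero.

We call a geodesic {\it algebraic} if it is contained in an algebraic curve
in $\mathbb R^d$. The following description is essentially contained in
[6, 7, 8]. We give a proof in the form needed below.

\begin{proposition} For regular caustics the following are equivalent:

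{\rm(a)} $U$ is the Lie algebra of an elliptic curve $B\subset J$;

{\rm(b)} all geodesics with these caustics are closed and algebraic;

{\rm(c)} some geodesic with these caustics is algebraic.
\end{proposition}

\noindent{\it Proof.} The $\lambda_s$ are distinct, so the divisors
$P_1+\dots+P_g$ are non-special. On such divisors the Abel map is an
isomorphism onto its image.

Assume (a). Since $U$ is defined over $\mathbb R$, so is $B$. The Abel
image therefore runs around a translate of the identity component of
$B(\mathbb R)$, and the divisor moves periodically along an algebraic
curve. By (1), the divisor determines the geodesic up to reflections in the
coordinate hyperplanes. This gives (b), which implies (c).

If (c) holds, the divisor moves along an algebraic curve. Hence an arc of a
translate of $\exp U$ lies in an algebraic curve in $J$. By analytic
continuation, the Zariski closure of the group $\exp U$ has dimension one,
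which is (a). \hfill$\Box$

\section{Periodic trajectories with algebraic parameters: $d$, $k$
arbitrary}

We use the analytic subgroup theorem [9] in the following form. {\it Let
$J$ be an abelian variety over $\Qbar$ and $U\subset\Lie J$ a subspace
defined over $\Qbar$. If $u\in U_{\mathbb C}$ and $\exp u\in J(\Qbar)$,
then $u\in(\Lie B)_{\mathbb C}$ for an abelian subvariety $B$ with
$\Lie B\subset U$.} The case $\exp u=0$ is allowed.

\begin{theorem} Suppose that a billiard trajectory on $\mathcal E$ has
regular caustics and that all its parameters are algebraic numbers. If the
trajectory is periodic, or if an arc of it of positive length joins two
points with algebraic coordinates, then all geodesics with the same
caustics are closed and algebraic.
\end{theorem}

\noindent{\it Proof.} Let $\sigma$ be the $1$-chain on $\Gamma$ traced by
$P_1,\dots,P_g$ during one period, or along the given arc. At a reflection
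on the wall $\lambda_s=\beta$, the point $P_s$ jumps from $(\beta,y_s)$ to
$(\beta,-y_s)$, and the other points do not jump. So $\partial\sigma$ is a
divisor of degree zero supported at algebraic points of $\Gamma$.

The exponential of the vector
$$
u=\Bigl(\int_\sigma\omega_0,\dots,\int_\sigma\omega_{g-1}\Bigr)
$$
is the class of $\partial\sigma$, which belongs to $J(\Qbar)$. By (2), we
have $u\in U$. Also $u\ne0$, because all $\lambda_s$ are positive. Since
$U$ is a line, the analytic subgroup theorem gives condition (a) of
proposition 1. \hfill$\Box$

\medskip

Note that the conclusion does not involve the walls.

\section{Algebraic geodesics on a triaxial ellipsoid}

From now on $d=3$. In this section $a_1,a_2,a_3$ may be any distinct
non-zero complex numbers. For
$\alpha\in X:=\mathbb C\setminus\{0,a_1,a_2,a_3\}$ the curve is
$$
\Gamma_\alpha:\ y^2=x(x-\alpha)F(x),\qquad F(x)=(a_1-x)(a_2-x)(a_3-x).
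$$
We write $J_\alpha$ for its Jacobian and put $\omega=\omega_1=x\,dx/y$.

\begin{definition} A value $\alpha\in X$ is {\rm exceptional} if the
periods of $\omega$ form a lattice $\Lambda\subset\mathbb C$. Its {\rm
order} $n$ is the degree of the map
$\varphi:\Gamma_\alpha\to E=\mathbb C/\Lambda$ obtained by integrating
$\omega$.
\end{definition}

This is condition (a) of proposition 1, with $E=J_\alpha/B$. Equivalently,
$\omega$ is the pull-back of a holomorphic differential by a map onto an
elliptic curve, and $n$ is the least degree of such a map. In this form the
definition is purely algebraic.

\begin{theorem} For any distinct non-zero complex numbers $a_1,a_2,a_3$,
there are only finitely many exceptional values of $\alpha$.
\end{theorem}

We begin with two analytic lemmas. Let $\Pi(\alpha)\in\mathbb C^4$ be the
vector of periods of $\omega$ over a locally constant basis of
$H_1(\Gamma_\alpha,\mathbb Z)$.

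\begin{lemma} No non-zero homogeneous polynomial vanishes identically on a
branch of $\Pi$.
\end{lemma}

\noindent{\it Proof.} Join $\alpha$ to $0,a_1,a_2,a_3$ by arcs which meet
only at $\alpha$, and let $\delta_1,\dots,\delta_4$ be the cycles lying
over them. We have $\langle\delta_i,\delta_j\rangle=\pm1$ for $i\ne j$. The
Pfaffian of the intersection matrix is odd, so the $\delta_i$ form a basis
over $\mathbb Q$.

The monodromy group contains the transformations
$\gamma\mapsto\gamma\pm2\langle\gamma,\delta_i\rangle\delta_i$. Identify
$\mathfrak{sp}_4$ with the symmetric square of the homology. The Lie
algebra of the Zariski closure of the monodromy group contains the elements
$\delta_i^2$. It also contains their brackets, which are non-zero multiples
of $\delta_i\delta_j$. Hence the closure is $\mathrm{Sp}_4$.

The homogeneous polynomials vanishing on a branch of $\Pi$ define a
non-empty subvariety of $\mathbb P^3$ which is invariant under monodromy.
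As $\mathrm{Sp}_4(\mathbb C)$ is transitive, this subvariety is
$\mathbb P^3$. \hfill$\Box$

\medskip

In what follows $c$, $C$, $\kappa$ denote positive constants which depend
only on the $a_i$ and may change from line to line. Put
$\|\eta\|^2=\frac i2\int\eta\wedge\bar\eta$ and
$$
\mu=\max(1,|\alpha|),\qquad
L=\log\Bigl(3+|\alpha|+\frac1{|\alpha|}+\sum_i\frac1{|\alpha-a_i|}\Bigr).
$$

\begin{lemma} For all $\alpha\in X$ and $b_0,b_1\in\mathbb C$,
\begin{equation}
c\,(|b_0|^2+|b_1|^2)\le\mu\,\|b_0\omega_0+b_1\omega_1\|^2\le
CL\,(|b_0|^2+|b_1|^2).
\end{equation}
Moreover, $X$ is covered by finitely many simply connected open
semialgebraic sets, on each of which a branch of $\Pi$ is definable in the
o-minimal structure $\mathbb R_{\rm an,exp}$ and satisfies
$\mu^{1/2}|\Pi|\le CL$.
\end{lemma}

\noindent{\it Proof.} The squared norm in (3) is twice the area integral of
$$
\frac{|b_0+b_1x|^2}{|x|\,|F(x)|\,|x-\alpha|}
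$$
over $\mathbb C$. Integrating over the unit disc, where
$|x-\alpha|\le2\mu$, gives the lower bound. The upper bound follows from
$$
\int_{|x-e|<1}\frac{d^2x}{|x-e||x-\alpha|}\le\frac{CL}\mu,\qquad
\int_{\mathbb C}\frac{d^2x}{(1+|x|)^2|x-\alpha|}\le\frac{CL}\mu,
$$
where $e\in\{0,a_1,a_2,a_3\}$.

At $\alpha=e$ the curve acquires one node, and $\omega_0,\omega_1$ remain a
basis of the sections of the dualizing sheaf. At $\alpha=\infty$ the same
holds for the model $y^2=x(x/\alpha-1)F(x)$ and the basis
$\alpha^{1/2}\omega_0$, $\alpha^{1/2}\omega_1$. Therefore
$\Pi=\Pi_0+\Pi_1\log(\alpha-e)$ near $e$, with $\Pi_0,\Pi_1$ holomorphic at
$e$. Near infinity, $\alpha^{1/2}\Pi$ has the same form in the variable
$1/\alpha$. It remains to cover $X$ by sectors at these five points and by
finitely many relatively compact discs. \hfill$\Box$

\medskip

Until the last part of the proof of theorem 2, we assume that the $a_i$
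generate a number field $K$. At an exceptional value, $\Pi$ satisfies a
non-trivial linear relation over $\mathbb Z$. By lemma 1 the exceptional
set is therefore countable. It is invariant under
$\mathrm{Aut}(\mathbb C/K)$, so it consists of algebraic numbers. Values
conjugate over $K$ have the same order. We choose all constants so that
they serve for every conjugate of $(a_1,a_2,a_3)$.

The main observation is that an exceptional value cannot be very close to
$0$ at any place.

\begin{lemma} Let $\alpha$ be exceptional of order $n$. For every place
$p\le\infty$ of $\mathbb Q$ and every extension $|\cdot|$ of its absolute
value to $\Qbar$,
$$
|\alpha|\ge c_p/n,
$$
where $c_p>0$ depends only on $p$ and the $a_i$. If $p$ is an odd prime and
all $a_i$ and $a_i-a_j$, $i\ne j$, are units at $|\cdot|$, then
$|\alpha|\ge|n|$.
\end{lemma}

\noindent{\it Proof.} Let $\Gamma'$ be the elliptic curve $y_0^2=F(x)$.
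Where $|\alpha/x|$ is small enough, the substitution
\begin{equation}
y=x(1-\alpha/x)^{1/2}y_0
\end{equation}
identifies $\Gamma_\alpha$ with $\Gamma'$, and
$\omega=(1-\alpha/x)^{-1/2}dx/y_0$.

\smallskip
{\it The archimedean case.} Fix $0<r<\min|a_i|$ and two cycles over $|x|>r$
which form a basis of $H_1(\Gamma',\mathbb Z)$. We may assume that
$|\alpha|$ is small. The periods of $\omega$ over these cycles are then
close to those of $dx/y_0$. They generate a lattice
$\Lambda_0\subset\Lambda$ of covolume at most $C$, whose non-zero vectors
have length at least $c$.

By (3), $n\,\covol\Lambda=\|\omega\|^2\ge c$. Hence
$[\Lambda:\Lambda_0]\le Cn$, and the non-zero vectors of $\Lambda$ have
length at least $c/n$. The period of $\omega$ over a lift of the circle
$|x|=r$ equals $\pi i\alpha F(0)^{-1/2}+O(\alpha^2)$. It is not zero, so
$|\alpha|\ge c/n$.

\smallskip
{\it The non-archimedean case.} We work over $\mathbb C_p$; see [18,
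chapter 4] for the analytic curves used here. Choose $0<r\le1$ such that
$G(x)=(F(x)/F(0))^{-1/2}=\sum G_jx^j$ is analytic on $|x|<r$. There
$|G|=1$, so $G_0=1$ and $|G_j|\le r^{-j}$. Under the hypotheses of the last
assertion we take $r=1$. We may assume that $|\alpha/4|<r$, since otherwise
both assertions hold.

The formulae
$$
x=\frac{(t+\alpha/4)^2}{t},\qquad
y=\frac{F(0)^{1/2}}{G(x)}\Bigl(t-\frac{\alpha^2}{16t}\Bigr)
$$
identify the annulus $A=\{|\alpha/4|^2/r<|t|<r\}$ with the part of
$\Gamma_\alpha$ over $|x|<r$. On this annulus,
$$
\omega=F(0)^{-1/2}\,xG(x)\,\frac{dt}t,\qquad \sup_A|xG(x)|=r .
$$
The constant term of the Laurent series of $xG(x)$ in $t$ is
$$
R=\sum_{j\ge1}G_{j-1}\binom{2j}j\Bigl(\frac\alpha4\Bigr)^j .
$$
The binomial coefficients are even, so the first term strictly dominates.
Thus $|R|=|\alpha/2|\ne0$, and $\omega$ is not exact on $A$.

It follows that $E$ does not have good reduction. Indeed, the special fibre
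of a semistable model of a closed subannulus is connected and has rational
components, so any map from it to a smooth curve of genus one is constant.
If $E$ had good reduction, $\varphi(A)$ would therefore lie in one residue
disc. The invariant differential is exact on such a disc, and $\omega$
would be exact on $A$.

Hence $E=\mathbb C_p^*/q^{\mathbb Z}$ is a Tate curve. The Berkovich space
of $A$ is contractible, so $\varphi|_A$ lifts to an invertible analytic
function $f$. We can write $f=b\,t^w(1+f_1)$, with $b$ a constant,
$w\in\mathbb Z$ and $|f_1|<1$. Replacing $f$ by $1/f$ if necessary, we take
$w\ge0$. Since $\omega$ is proportional to $df/f$,
$$
xG(x)=b'\,tf'/f
$$
for a constant $b'$. The function $tf'/f$ has constant term $w$, and its
absolute value is at most $1$. Consequently $|b'|\ge r$ and $R=b'w$, so
that
\begin{equation}
w\ne0,\qquad |\alpha/2|\ge r\,|w| .
\end{equation}
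By its Newton polygon, $f$ takes each of its values exactly $w$ times,
counted with multiplicity. Hence $1\le w\le n$ and $|w|\ge1/n$. This proves
the first assertion.

For the last assertion it suffices, by (5), to show that $w$ divides $n$.
By (4), the complement $Z$ of $A$ in $\Gamma_\alpha$ is isomorphic to the
complement of two residue discs in $\Gamma'$, which now has good reduction.
So $Z$ is an affinoid with smooth irreducible reduction. Its Berkovich
space is contractible, and its invertible functions have constant absolute
value. Thus $\varphi|_Z$ lifts to a function of constant absolute value
$\rho$.

Choose $z\in\mathbb C_p^*$ with $|z|\notin\rho|q|^{\mathbb Z}$. All $n$
preimages under $\varphi$ of the class of $z$ lie in $A$. They are the
solutions of the equations $f=zq^j$, $j\in\mathbb Z$. Each of these
equations has either $0$ or $w$ solutions, so $w$ divides $n$. \hfill$\Box$

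\medskip

Let $h$ denote the absolute logarithmic Weil height.

\begin{proposition} If $\alpha$ is exceptional of order $n$, then
$h(\alpha)\le C\log2n$.
\end{proposition}

\noindent{\it Proof.} We apply lemma 3 to $h(1/\alpha)=h(\alpha)$. Its last
assertion applies above all but finitely many $p$, and these places
contribute at most $-\sum_{p<\infty}\log|n|_p=\log n$. Each remaining place
of $\mathbb Q$ contributes at most $\log n+C$. \hfill$\Box$

\medskip

We next bound the order in terms of the degree of $\alpha$. Isogeny
estimates alone do not suffice for this. If $J_\alpha$ is isogenous to a
square, it has infinitely many elliptic quotients, and we have to control
the one singled out by $\omega$. For an endomorphism $T$ of $J_\alpha$
write
$$
T^*\omega_1=\theta(T)\,\omega_0+\theta'(T)\,\omega_1 .
$$

\begin{lemma} There is a positive integer $M$, depending only on the $a_i$,
such that $M\theta(T)$ is an algebraic integer for all algebraic
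$\alpha\in X$ and all $T\in\End(J_\alpha)$.
\end{lemma}

\noindent{\it Proof.} A family of stable curves over an open subset of a
noetherian scheme extends after a proper surjective base change [19]. We
apply this to the family $\Gamma_\alpha$ over an open subset of
$\mathbb P^1_{\mathcal O_K}$. We obtain an integral scheme $S$, proper and
flat over $\mathcal O_K$, which carries a stable curve extending the
family. We may assume that the generic fibre $S_K$ is a smooth curve,
finite over the $\alpha$-line, on which $\alpha^{1/2}$ is a rational
function. Let $\mathcal H$ be the Hodge bundle on $S$.

As seen in the proof of lemma 2, the forms $\omega_0,\omega_1$ are a basis
of $\mathcal H$ on $S_K$ where $\alpha\ne\infty$. Near $\alpha=\infty$, a
basis is $\alpha^{1/2}\omega_0,\alpha^{1/2}\omega_1$. The two bases differ
by a scalar, so an endomorphism of $\mathcal H$ has the same matrix in
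both. The matrix entry $\theta$ is thus a regular section of
$\End(\mathcal H)^\vee$ on the whole of $S_K$. Some integer multiple
$M\theta$ extends to $S$.

By properness, an algebraic $\alpha\in X$ lifts to a point of $S$ with
values in the ring of integers of a number field. We enlarge this field so
that $T$ is defined over it. The pull-back of $\mathcal H$ is the module of
invariant differentials on the N\'eron model of $J_\alpha$. This module is
preserved by $T$, and the lemma follows. \hfill$\Box$

\medskip

We shall use the endomorphism estimate of Masser and W\"ustholz [20]; see
also [21]. {\it For a principally polarized abelian surface of stable
Faltings height $h_F$ over a number field of degree $D$, the lattice of all
its endomorphisms, with the Rosati form $\|T\|^2=\mathrm{tr}\,TT^\dagger$,
has discriminant at most $C\max(D,h_F)^\kappa$, with absolute constants.}

For an algebraic $\alpha\in X$ put
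$$
D=[K(\alpha):\mathbb Q],\qquad \Delta=2D(1+h(\alpha)).
$$
The comparison of the Faltings height with a Weil height on the moduli
space [22] gives $h_F(J_\alpha)\le C(1+h(\alpha))$. By Liouville's
inequality,
\begin{equation}
L\le C\Delta\quad\text{at every complex embedding of }K(\alpha).
\end{equation}

\begin{proposition} If $\alpha$ is exceptional of order $n$, then
$n\le CD^\kappa$.
\end{proposition}

\noindent{\it Proof.} Non-zero endomorphisms have Rosati norm at least $1$.
By the estimate just quoted and Minkowski's second theorem,
$\End(J_\alpha)\otimes\mathbb Q$ is spanned by endomorphisms of norm at
most $\Delta^\kappa$. Replacing each such $T$ by $T+T^\dagger$, we obtain
endomorphisms $T_1,\dots,T_m$, $m\le4$, of norm at most $\Delta^\kappa$,
which form a basis of the $\mathbb Q$-space $\mathcal S$ of symmetric
elements.

At each complex embedding, $\dagger$ is the adjoint for the $L^2$ norm on
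differentials. So the operator norm of $T_i$ is at most $\|T_i\|$. By (3)
and (6), all conjugates of the algebraic integers $M\theta(T_i)$ have
absolute value at most $\Delta^\kappa$.

Let $\mathcal S_0\subset\mathcal S=\mathbb Q^m$ be the kernel of $\theta$.
It contains $1$ and $N=\varphi^*\varphi_*$. The latter has eigenvalue $n$
on $\omega$ and eigenvalue $0$ on the orthogonal complement of $\omega$. In
an orthogonal basis containing $\omega$, the space
$\mathcal S_0\otimes\mathbb R$ acts faithfully by real diagonal matrices.
Hence $\mathcal S_0=\mathbb Q+\mathbb QN$.

The span over $\Qbar$ of the conjugates of the vector $(M\theta(T_i))_i$ is
Galois invariant. It is therefore the annihilator of $\mathcal S_0$, and it
is spanned by $m-2$ of these conjugates. Their exterior product equals $\xi
v$, where $v$ is the primitive integer Pl\"ucker vector of the annihilator
and $\xi$ is a non-zero algebraic integer. Some conjugate of $\xi$ has
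absolute value at least $1$, so $|v|\le\Delta^\kappa$. But $|v|$ is the
covolume of the lattice $\mathcal S_0\cap\mathbb Z^m$. This lattice thus
has a basis of vectors of length at most $\Delta^\kappa$. One of them is a
non-scalar endomorphism
$$
T=b+b'N,\qquad b,b'\in\mathbb Q,\quad b'\ne0,\quad\|T\|\le\Delta^\kappa .
$$

The eigenvalues $b$ and $b+b'n$ of $T$ are rational algebraic integers, so
they belong to $\mathbb Z$. In particular $b'N$ is an endomorphism. By the
definition of $\Lambda$, the map $\varphi_*$ is surjective on integral
homology. Its adjoint $\varphi^*$ therefore has primitive image, and so
does $N$. This forces $b'\in\mathbb Z$, and
$$
n\le|b'|\,n\le2\|T\|\le\Delta^\kappa .
$$
By proposition 2, $\Delta\le CD\log2n$. The proposition follows.
\hfill$\Box$

\medskip

\noindent{\it Proof of theorem 2.} Suppose first that the $a_i$ are
algebraic. On each of the open sets of lemma 2, let
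$$
\Phi(\alpha)=[\,\mathrm{Re}\,\Pi\wedge\mathrm{Im}\,\Pi\,]
\in\mathrm{Gr}(2,4)\subset\mathbb P^5 .
$$
This is well defined, since the periods of a non-zero holomorphic
differential span $\mathbb C$ over $\mathbb R$. The complexification of the
plane $\Phi(\alpha)$ contains $\Pi(\alpha)$.

The lines in $\mathbb P^3$ parametrized by an algebraic curve in the
Grassmannian sweep out a surface. So, by lemma 1, the preimage under $\Phi$
of an algebraic curve is countable. It follows that the definable set
$\mathrm{im}\,\Phi$ contains no semialgebraic arc. It also follows that the
fibres of $\Phi$ are countable. By o-minimality they are finite, of bounded
cardinality.

By the theorem of Pila and Wilkie [23], {\it a definable set without
semialgebraic arcs has $O_\varepsilon(H^\varepsilon)$ rational points of
multiplicative height at most $H$, for every $\varepsilon>0$.} Hence there
are only $O_\varepsilon(H^\varepsilon)$ values $\alpha$ for which
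$\Phi(\alpha)$ is rational of height at most $H$.

Let $\alpha$ be exceptional of order $n$. Then $\Pi=z_1m_1+z_2m_2$, where
$z_1,z_2$ is a basis of $\Lambda$ and $m_1,m_2\in\mathbb Z^4$. Thus
$$
\mathrm{Re}\,\Pi\wedge\mathrm{Im}\,\Pi=\pm(\covol\Lambda)\,m_1\wedge m_2,
\qquad \covol\Lambda=\|\omega\|^2/n .
$$
By lemma 2, the point $\Phi(\alpha)$ is rational, of height at most
$CnL^2$. By (6) and propositions 2 and 3, this is at most $CD^\kappa$.

The same holds for each of the $D/[K:\mathbb Q]$ conjugates of $\alpha$
over $K$. Therefore $D=O_\varepsilon(D^{\kappa\varepsilon})$, and $D$ is
bounded. By propositions 3 and 2, $n$ and $h(\alpha)$ are bounded as well.
Northcott's theorem shows that the exceptional set is finite.

\smallskip
In the general case, rescale $x$ so that $a_3=1$. It remains to treat
$(a_1,a_2)\notin\Qbar^2$. The space of triples $(a_1,a_2,\alpha)$ maps with
finite fibres to the projectivized stratum $\mathbb P\Omega\mathcal M_2(2)$
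of differentials with a double zero, which has dimension three. The
exceptional triples of order at most $n$ form a constructible set defined
over $\mathbb Q$. They correspond to covers of tori branched over one
point. Such surfaces have closed $\mathrm{GL}_2^+(\mathbb R)$-orbits, so
this set lies over finitely many Teichm\"uller curves.

Let $V$ be the Zariski closure of the point $(a_1,a_2)$ over $\Qbar$. It
has positive dimension. If $\alpha$ is exceptional, the closure of
$(a_1,a_2,\alpha)$ over $\Qbar$ is therefore a curve, which dominates both
$V$ and a Teichm\"uller curve. In particular, $V$ is a curve. Each such
closure has finitely many points over $(a_1,a_2)$. So infinitely many
exceptional values would give infinitely many Teichm\"uller curves in the
Zariski closure of the image of the surface $V\times\mathbb C$.

This is impossible. By [24], a closed
$\mathrm{GL}_2^+(\mathbb R)$-invariant subset of a stratum is a finite
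union of orbit closures. By [25], every orbit in $\Omega\mathcal M_2(2)$ is
closed or dense. Hence the union of infinitely many Teichm\"uller curves is
dense in $\mathbb P\Omega\mathcal M_2(2)$. \hfill$\Box$

\section{Periodic trajectories on a triaxial ellipsoid: $d=3$, $k$
arbitrary}

We return to real $a_1>a_2>a_3>0$. The caustic parameter $\alpha$ of a
trajectory lies in $[a_3,a_1]$, and it is regular unless it is one of the
$a_i$.

\begin{theorem} For every triaxial ellipsoid there is a finite set
$\Sigma\subset[a_3,a_1]$ with the following properties.

{\rm(i)} The caustic parameter of every algebraic geodesic belongs to
$\Sigma$.

{\rm(ii)} Suppose that the $a_i$ are algebraic. For any $k\ge0$ and any
walls with algebraic $\beta_1,\dots,\beta_k$, the caustic parameter of
every periodic billiard trajectory either belongs to $\Sigma$ or is
transcendental.
\end{theorem}

\noindent{\it Proof.} Let $\Sigma$ consist of $a_1,a_2,a_3$ and the
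exceptional values in $[a_3,a_1]$. It is finite by theorem 2. Now (i)
follows from proposition 1, and (ii) from theorem 1 and (i). \hfill$\Box$

\medskip

Consider in more detail the domains $\beta_s'\le\lambda_s\le\beta_s''$,
$s=1,2$, treated in [3]. Along a trajectory, $\lambda_s$ oscillates in an
interval $[\gamma_s',\gamma_s'']$. Each endpoint is either a root of
$\mathcal P$ or the parameter of a wall. Let
$\beta=(\beta_1,\dots,\beta_k)$, $0\le k\le4$, list the endpoints which are
not roots. By (2), the trajectory is periodic, with {\it winding numbers}
$n_1,n_2$ counting the oscillations of $\lambda_1,\lambda_2$, if and only
if
\begin{equation}
n_1\int_{\gamma_1'}^{\gamma_1''}\frac{x\,dx}{\sqrt{\mathcal P(x)}}=
n_2\int_{\gamma_2'}^{\gamma_2''}\frac{x\,dx}{\sqrt{\mathcal P(x)}} .
\end{equation}
This is the criterion of [3, 4].

\begin{example} Let $k=0$ and $(a_1,a_2,a_3)=(3,2,1)$. By lemma $1$, the
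ratio of the two integrals in $(7)$ is a non-constant analytic function of
$\alpha$ on each of the intervals $(1,2)$ and $(2,3)$. The caustic
parameters of closed geodesics are therefore dense in $[1,3]$. By theorem
$3$, all but finitely many of them are transcendental.
\end{example}

We now regard (7) as an equation in $(a_1,a_2,a_3,\alpha,\beta)$, on the
open subset of $\mathbb R^{4+k}$ where these parameters keep a fixed order.
A Cayley-type condition would provide, in particular, a non-zero polynomial
with algebraic coefficients which vanishes at all solutions.

\begin{theorem} Let $n_1,n_2$ be positive integers for which $(7)$ has a
solution. Then no non-zero polynomial in $a_1,a_2,a_3,\alpha,\beta$ with
algebraic coefficients vanishes at all solutions of $(7)$.
\end{theorem}

\noindent{\it Proof.} Suppose that $\Psi$ is such a polynomial.

Let $k>0$. The derivative of the relevant integral with respect to
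$\beta_1$ is non-zero. So, near a solution, (7) defines $\beta_1$ as an
analytic function of the other parameters. Choose algebraic values of these
parameters such that the leading coefficient of $\Psi$ in $\beta_1$ does
not vanish and $\alpha$ is not exceptional. This is possible by theorem 2.
The corresponding $\beta_1$ is a root of a non-zero polynomial over
$\Qbar$, so it is algebraic. This contradicts theorem 1.

Let $k=0$. Then (7) says that $\int_\gamma\omega=0$ for a non-zero integral
homology class $\gamma$. The periods are local coordinates on
$\Omega\mathcal M_2(2)$, and hence on the space of complex parameters
$(a_1,a_2,a_3,\alpha)$. So (7) defines a smooth hypersurface, and $\Psi$
vanishes on its complexification. Consequently, $\int_\gamma\omega=0$ on an
open subset of a smooth irreducible algebraic variety $Y$ of codimension
one in the parameter space.

The rational classes over which $\omega$ has identically zero integral form
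a local system $W$ on $Y$. Since the periods are coordinates, $W$ has rank
one. After passing to a cover of degree at most two, $\gamma$ is thus
invariant under monodromy. By the theorem of the fixed part [26], it lies
in the homology of a constant abelian subvariety $B$ of the Jacobians.

Each curve of genus two arises from only a one-dimensional set of
parameters, while $\dim Y=3$. By Torelli's theorem, $B$ is therefore a
proper subvariety, that is, an elliptic curve. The restriction of $\omega$
to $B$ has zero integral over the non-zero class $\gamma$, so it vanishes.
Then $W$ has rank at least two, a contradiction. \hfill$\Box$

\section{Conclusion}

Billiards on a quadric are limits of billiards within quadrics, but the
algebraic character of the Poncelet--Cayley theory is lost in the limit.
The integrals in the criterion of [3, 4] cannot be eliminated, and the
algebraic solutions of [6, 7, 8] account for only finitely many caustics on
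each triaxial ellipsoid. A torsion relation on the whole Jacobian, such as
the one behind the rank conditions in [3, proposition 2], does not escape
this restriction. For algebraic parameters it can accompany a periodic
trajectory only when $\alpha\in\Sigma$.

Two limitations should be noted. Our proof gives no effective bound for
$\Sigma$. Also, although theorem 1 holds in every dimension, we have proved
finiteness only for $d=3$. For $d\ge4$ several caustic parameters may
approach zero at the same place, and the argument of lemma 3 does not cover
this situation.

\end{document}
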